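\documentclass[reqno,11pt,centertags]{amsart}

\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\bbR}{{\mathbb{R}}}
\newcommand{\bbZ}{{\mathbb{Z}}}
\newcommand{\bbC}{{\mathbb{C}}}
\newcommand{\sE}{{\mathsf{E}}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{prf}[1]{\begin{proof}[\textbf{Proof of #1}]}{\end{proof}}

\title[Chebyshev polynomials at a hard edge]{Chebyshev polynomials at a hard edge via a conformal change of variable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $T_n$ be the Chebyshev polynomials of a compact set $\sE\subset\bbR$. Buchecker and Eichinger proved that, after rescaling at a gap edge, $T_n$ is asymptotic to a one-parameter family of entire functions. We give a short proof of their theorem. On a fixed disk around the edge, $T_n$ is exactly a member of this family composed with a holomorphic change of variable, and the normalized changes of variable converge. The argument needs no elliptic integrals, no continuity in the parameter, and no separation of asymptotic regimes.
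\end{abstract}

\maketitle

\section{Introduction}

This note gives a short proof of the hard edge scaling limit for Chebyshev polynomials found in \cite{BE}. Let $\sE\subset\bbR$ be an infinite compact set. Its Chebyshev polynomial $T_n$ has the largest leading coefficient among the real polynomials of degree $n$ that are bounded by $1$ in modulus on $\sE$. We write $\mu_\sE$ for the equilibrium measure of $\sE$, $\omega_\sE$ for its density, and $g_\sE$ for the Green's function with pole at infinity.

The behavior of $T_n$ away from $\sE$ has a long history, for which we refer to \cite{CSZ,SY,Widom}. Local limits on $\sE$ were first developed for orthogonal polynomials, where they lead to the sine kernel in the bulk \cite{Lub09} and to the Bessel kernel at a hard edge \cite{KV}. For Chebyshev polynomials, Lubinsky \cite{Lub26} showed that the bulk limit is $\cos(\pi z)$. Buchecker and Eichinger \cite{BE} then discovered that at an edge a whole family of limits occurs.

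We first set up the notation for their result. The \emph{$n$-extension} of $\sE$ is $\sE_n=T_n^{-1}([-1,1])\subset\bbR$, and
\begin{equation}\label{eq:comb}
T_n(z)=\cos(\pi n\theta_n(z)),
\end{equation}
where $\theta_n$ maps the upper half-plane $\bbC_+$ conformally onto a comb; see Section~\ref{sec:prelim}. A \emph{gap} $(a,b)$ of $\sE$ is a bounded component of $\bbR\setminus\sE$ or the unbounded gap, for which we put $a=\max\sE$ and $b=+\infty$.

The limit functions are indexed by
\[
\Upsilon=\bbR\cup\{m+iy:\ m\in\bbZ,\ 0\le y\le\infty\}.
\]
Let $Q=\{w:\Re w<0<\Im w\}$. For $\tau\in\Upsilon$ and $m=\lfloor\Re\tau\rfloor$, set
\[
\Pi(\tau)=
\begin{cases}
(Q+m+1)\setminus\{m+iy:\ 0<y\le\Im\tau\},&\Im\tau<\infty,\\
Q+m,&\Im\tau=\infty.
\end{cases}
\]
The \emph{comb mapping} $\Theta(\cdot,\tau)$ is the conformal map of $\bbC_+$ onto $\Pi(\tau)$ with $\Theta(z,\tau)\sim2i\sqrt z$ at infinity and $\Theta(0,\tau)=\Re\tau$. If there is a slit, the last condition refers to its left foot. Thus $(-\infty,0]$ is always mapped onto $(-\infty,\Re\tau]$. We abbreviate
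\[
C_\tau(z)=\cos(\pi\Theta(z,\tau)).
\]
This function is entire, by Lemma~\ref{lem:growth}.

For a bounded gap let $u_n=\inf(\sE_n\cap(a,b])$. Let $\lambda_n$ be the critical point of $T_n$ in $(a,u_n)$ if $u_n>a$, and let $\lambda_n=a$ otherwise. Put $\tau_n=n\theta_n(\lambda_n)$. For the unbounded gap put $\tau_n=n\theta_n(a)+i\infty$.

\begin{theorem}[{\cite[Theorem 1.1]{BE}}]\label{thm:main}
Suppose that $(a,b)$ is a gap of $\sE$ and that $[a-\delta,a]\subset\sE$ for some $\delta>0$. Then
\[
q=\lim_{x\to a^-}\omega_\sE(x)\sqrt{a-x}
\]
exists in $(0,\infty)$, and, locally uniformly for $z\in\bbC$,
\begin{equation}\label{eq:main}
\lim_{n\to\infty}\left(T_n\Big(a+\frac{z}{(nq)^2}\Big)-\cos(\pi\Theta(z,\tau_n))\right)=0.
\end{equation}
\end{theorem}

\begin{remark}
\begin{enumerate}[{\rm (i)}]
\item In the statement in \cite{BE}, the parameter $\tau_n$ is written as an arccosine. The value above is the one selected in \cite[Section 4]{BE}. It is determined modulo $2\bbZ$, which does not affect $C_{\tau_n}$.
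\item The result for a right gap edge follows by replacing $\sE$ with $-\sE$.
\end{enumerate}
\end{remark}

We deduce Theorem~\ref{thm:main} from an identity that holds for every $n$ on a disk of fixed size.

\begin{theorem}\label{thm:exact}
Under the hypotheses of Theorem~\ref{thm:main}, there are a disk $D=\{z:|z-a|<r\}$ and holomorphic functions $\phi_n$ on $D$, with $\phi_n(a)=0$, such that
\begin{equation}\label{eq:exact}
T_n(z)=C_{\tau_n}\big(n^2\phi_n(z)\big),\qquad z\in D,\quad n\ge1.
\end{equation}
The $\phi_n$ converge locally uniformly in $D$ to a function $\phi$ with $\phi'(a)>0$ and
\begin{equation}\label{eq:phi}
\phi(x)=-\tfrac14\,\mu_\sE([x,a])^2,\qquad a-r<x\le a.
\end{equation}
\end{theorem}

The only earlier proof of Theorem~\ref{thm:main} known to us is that of \cite{BE}. It passes to subsequences and treats five regimes for the position of $\sE_n$ in the gap. It also analyzes degenerations of elliptic integrals to show that $C_\tau$ is continuous in $\tau$. We avoid these steps by never letting $\tau_n$ converge. Near the edge, the comb of $T_n$ coincides with $\Pi(\tau_n)$. If one comb mapping is composed with the inverse of the other, the singularities at the moving band edges cancel, and the composition is $n^2\phi_n$. To control it we only need to know that $\Pi(\tau)$ lies between two quadrants at distance one.

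Several ingredients have precedents. The representation \eqref{eq:comb} is classical \cite{EY12,SY}, and the observation that the rescaled combs approach $\Pi(\tau)$ is made in \cite{BE}. Eremenko and Yuditskii studied limits of such conformal maps for other extremal polynomials in \cite{EY07,EY11}. Our Lemma~\ref{lem:sandwich} is a version for quadrants of their comparison \cite[Lemma 5.1]{EY11}. That functions with the same critical values differ by a conformal map is the principle behind uniqueness in MacLane's theorem; see \cite[Section 3]{EY12}. Finally, evaluating a model function at $n^2$ times a local coordinate is familiar from the hard edge parametrix of \cite[Section 6]{KMVV}. No result of \cite{BE} is used below.

Section~\ref{sec:prelim} collects standard facts. Section~\ref{sec:model} gives two estimates for $\Theta(\cdot,\tau)$ that are uniform in $\tau$. Both theorems are proved in Section~\ref{sec:limits}.

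\section{Preliminaries}\label{sec:prelim}

From now on $\sE$, $(a,b)$ and $\delta$ are as in Theorem~\ref{thm:main}. We write $I=[\min\sE,\max\sE]$, $\mu_n=\mu_{\sE_n}$ and $w_n=n\theta_n$.

\subsection{Potential theory and the comb of \texorpdfstring{$T_n$}{Tn}}

By the alternation theorem \cite[Theorem 1.1]{CSZ}, there are points $\min\sE=\xi_0<\dots<\xi_n=\max\sE$ of $\sE$ with $T_n(\xi_j)=(-1)^{n-j}$, and $\sE\subset\sE_n\subset I$.

The precise form of \eqref{eq:comb} is as follows; see \cite[Sections 1 and 4]{EY12}. There are $k\in\bbZ$ and $h_j\ge0$, depending on $n$, such that $w_n$ maps $\bbC_+$ conformally onto
\[
\Omega_n=\{w:\ k<\Re w<k+n,\ \Im w>0\}\setminus\bigcup_{j=1}^{n-1}\{k+j+iy:\ 0<y\le h_j\}.
\]
The map fixes $\infty$ and is continuous on $\bbC_+\cup\bbR$. It sends $\sE_n$ to the base $[k,k+n]$, the bounded gaps of $\sE_n$ to the slits, and the critical points of $T_n$ in these gaps to the tips. Moreover,
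\begin{equation}\label{eq:dict}
\Im w_n=\frac n\pi\,g_{\sE_n},\qquad \Re w_n(y)-\Re w_n(x)=n\mu_n([x,y])\quad(x<y).
\end{equation}
In particular $w_n(a)=\Re\tau_n$. If $0<\Im\tau_n<\infty$, then $\tau_n$ is the tip of the slit of $\Omega_n$ whose left foot is $w_n(a)$.

\begin{lemma}\label{lem:basic}
\begin{enumerate}[{\rm (i)}]
\item On the closure of a bounded gap of $\sE$, the values of $\Re w_n$ lie in a single interval $[j,j+1]$ with $j\in\bbZ$.
\item For $a-\delta\le x\le a$ we have $\mu_n([x,a])\ge c\,(a-x)$, where $c=2/(\pi|I|)$.
\item For $x\le a$ we have $\mu_n([x,a])\to\mu_\sE([x,a])$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The $n+1$ numbers $w_n(\xi_j)$ are integers in $[k,k+n]$. They are nondecreasing and alternate in parity, so $w_n(\xi_j)=k+j$. Every bounded gap lies between two consecutive points $\xi_j$.

(ii) We have $g_{\sE_n}\ge g_I$, and both functions vanish on $(a-\delta,a)$. Comparing normal derivatives there gives $\theta_n'\ge\omega_I$. The arcsine density $\omega_I$ is at least $c$.

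(iii) By (i), each gap of $\sE$ has $\mu_n$-measure at most $1/n$. Hence any weak limit point $\nu$ of $(\mu_n)$ is a probability measure on $\sE$. The energy $\iint\log|s-t|^{-1}\,d\mu_n(s)\,d\mu_n(t)$ is at most that of $\mu_\sE$, because $\sE\subset\sE_n$. By lower semicontinuity the same holds for $\nu$, so $\nu=\mu_\sE$ by uniqueness of the equilibrium measure; see \cite[Chapter 3]{Ran}. As $\mu_\sE$ has no atoms, the claim follows.
\end{proof}

\subsection{Herglotz functions and entire functions}

We use two textbook inequalities. If $f:\bbC_+\to\bbC_+$ is holomorphic and $f(iy)/(iy)\to1$ as $y\to+\infty$, then the Herglotz representation gives
\begin{equation}\label{eq:julia}
\Im f(z)\ge\Im z,\qquad z\in\bbC_+.
\end{equation}
If $F$ is entire of exponential type at most $\sigma$ and $|F|\le1$ on $\bbR$, then the Phragm\'en--Lindel\"of theorem \cite[Lecture 6]{Levin} gives
\begin{equation}\label{eq:PL}
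|F(s)|\le e^{\sigma|\Im s|},\qquad s\in\bbC.
\end{equation}

\section{Properties of the comb mappings}\label{sec:model}

Fix $\tau\in\Upsilon$ and put $m=\lfloor\Re\tau\rfloor$, $\Theta=\Theta(\cdot,\tau)$ and $\Psi_\tau=\Theta^{-1}$. The map $\Theta$ is continuous on $\bbC_+\cup\bbR$. Let $p\in\{m,m+1\}$ be the corner where the two unbounded sides of $\Pi(\tau)$ meet. By reflection, $(\Theta-p)^2$ is meromorphic at infinity. Therefore $\Theta(z)\sim2i\sqrt z$ and $\Psi_\tau(w)\sim-w^2/4$ hold uniformly in all directions.

\begin{lemma}\label{lem:growth}
The function $C_\tau$ is entire, and $|C_\tau(z)|\le e^{2\pi\sqrt{|z|}}$ for all $z\in\bbC$.
\end{lemma}

\begin{proof}
Since $\cos(\pi w)$ is real on $\partial\Pi(\tau)$, the function $C_\tau$ extends to $\bbC$ by reflection. The entire function $s\mapsto C_\tau(-s^2)$ has exponential type at most $2\pi$. It is bounded by $1$ on $\bbR$, because $\Theta$ is real on $(-\infty,0]$. Now apply \eqref{eq:PL}.
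\end{proof}

\begin{lemma}\label{lem:sandwich}
For $w\in\Pi(\tau)$,
\begin{equation}\label{eq:sandwich}
\tfrac12(m-\Re w)\Im w\le\Im\Psi_\tau(w)\le\tfrac12(m+1-\Re w)\Im w.
\end{equation}
For $s>0$,
\begin{equation}\label{eq:real}
\Big|\Psi_\tau(\Re\tau-s)+\frac{s^2}4\Big|\le\frac s2.
\end{equation}
\end{lemma}

\begin{proof}
Since $Q+m\subset\Pi(\tau)\subset Q+m+1$, the functions
\[
f_1(z)=-\tfrac14\big(\Theta(z)-m-1\big)^2,\qquad f_2(z)=\Psi_\tau\big(m+2i\sqrt z\big)
\]
map $\bbC_+$ into itself. Both are asymptotic to $z$ at infinity, so they satisfy \eqref{eq:julia}. For $f_1$ at $z=\Psi_\tau(w)$, this is the upper bound in \eqref{eq:sandwich}. For $f_2$ at $z=-(w-m)^2/4$, it is the lower bound when $\Re w<m$. When $\Re w\ge m$ the lower bound is trivial.

By reflection, $\Psi_\tau$ is real and analytic on $(-\infty,\Re\tau)$, and it tends to $0$ at the right endpoint. Divide \eqref{eq:sandwich} by $\Im w$ and let $w\to\Re\tau-t$ vertically, where $t>0$. Since $m\le\Re\tau<m+1$, we get
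\[
|2\Psi_\tau'(\Re\tau-t)-t|\le1.
\]
Integration over $0<t<s$ yields \eqref{eq:real}.
\end{proof}

\section{Scaling limits}\label{sec:limits}

Let $D=\{z:|z-a|<r\}$ and $D_+=D\cap\bbC_+$. We first choose $r$ so that $\Psi_{\tau_n}\circ w_n$ is defined on $D_+$ for every $n$.

\begin{lemma}\label{lem:disk}
There is $r\in(0,\delta)$ such that, for all $n\ge1$,
\[
w_n(D_+)\subset\Pi(\tau_n)\qquad\text{and}\qquad w_n(D\cap\bbR)\cap\Pi(\tau_n)=\emptyset.
\]
\end{lemma}

\begin{proof}
Put $m=\lfloor\Re\tau_n\rfloor$. If the gap is unbounded, then $m=k+n$ and $\Omega_n\subset Q+m=\Pi(\tau_n)$. Also $w_n$ is real on $[a-\delta,a]$ and has real part $m$ on $[a,\infty)$. So any $r<\delta$ works.

Let the gap be bounded, and take $r<\min(\delta,b-a)$. By Lemma~\ref{lem:basic}(i), $\Re\tau_n\le\Re w_n\le m+1$ on $[a,b]$. So for $x\in[a-\delta,b]$ the point $w_n(x)$ is real, or lies on the slit with tip $\tau_n$, or has real part $m+1$. In no case does it belong to $\Pi(\tau_n)$. This proves the second assertion.

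The slit of $\Pi(\tau_n)$, if there is one, is also a slit of $\Omega_n$. For the first assertion it therefore suffices to show that
\[
H=\frac{m+1-\Re w_n}{n}
\]
is positive on $D_+$. This function is bounded and harmonic in $\bbC_+$ and continuous up to $\bbR$. By \eqref{eq:dict} and Lemma~\ref{lem:basic}, its boundary values satisfy
\[
H\ge0\ \text{ on }(-\infty,b],\qquad H(a-s)\ge cs\ \text{ for }0\le s\le\delta,\qquad H\ge-1\ \text{ on }[b,\infty).
\]
For $z\in D_+$, Poisson's formula gives
\[
\frac{\pi H(z)}{\Im z}=\int_\bbR\frac{H(t)\,dt}{|t-z|^2}\ge\int_0^\delta\frac{cs\,ds}{(s+r)^2}-\frac1{b-a-r}.
\]
The right-hand side does not depend on $n$ and tends to $+\infty$ as $r\downarrow0$. Choose $r$ so that it is positive.
\end{proof}

\begin{prf}{Theorem \ref{thm:exact}}
With $r$ from Lemma~\ref{lem:disk}, define
\[
\phi_n=\frac1{n^2}\,\Psi_{\tau_n}\circ w_n:\ D_+\to\bbC_+.
\]
As $z\in D_+$ approaches a point of $D\cap\bbR$, the value $w_n(z)$ tends to a finite point outside $\Pi(\tau_n)$. Then $\phi_n(z)$ stays bounded and leaves every compact subset of $\bbC_+$, so $\Im\phi_n(z)\to0$. By the reflection principle, $\phi_n$ extends holomorphically to $D$ with $\phi_n(\bar z)=\overline{\phi_n(z)}$. On $D_+$ we have $C_{\tau_n}(n^2\phi_n)=\cos(\pi w_n)=T_n$. The identity theorem gives \eqref{eq:exact}.

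For $a-r<x<a$ we have $w_n(x)=\Re\tau_n-n\mu_n([x,a])$. Hence \eqref{eq:real} gives
\begin{equation}\label{eq:onE}
\Big|\phi_n(x)+\tfrac14\mu_n([x,a])^2\Big|\le\frac{\mu_n([x,a])}{2n}.
\end{equation}
Letting $x\uparrow a$ shows that $\phi_n(a)=0$.

Next, $\lfloor\Re\tau_n\rfloor+1-\Re w_n\le n+1\le2n$. So \eqref{eq:sandwich} and \eqref{eq:dict} imply
\[
0<\Im\phi_n\le\frac1\pi\,g_{\sE_n}\le\frac1\pi\,g_{[a-\delta,a]}\qquad\text{on }D_+.
\]
By symmetry, $|\Im\phi_n|$ is bounded on $D$ uniformly in $n$. Since $\phi_n(a)=0$, the Borel--Carath\'eodory inequality shows that $(\phi_n)$ is locally bounded in $D$. By \eqref{eq:onE} and Lemma~\ref{lem:basic}(iii), the sequence converges on $(a-r,a]$ to the right-hand side of \eqref{eq:phi}. By Vitali's theorem it converges locally uniformly in $D$ to a holomorphic function $\phi$ satisfying \eqref{eq:phi}.

Finally, $\phi<0$ on $(a-r,a)$ by Lemma~\ref{lem:basic}(ii) and (iii). Thus the Taylor series of $\phi$ at $a$ has a first nonzero term $\gamma(z-a)^\ell$, with $\gamma$ real and $\ell\ge1$. Since $\Im\phi\ge0$ on $D_+$, we have $\gamma\sin(\ell t)\ge0$ for $0<t<\pi$. This forces $\ell=1$ and $\gamma>0$.
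\end{prf}

\begin{prf}{Theorem \ref{thm:main}}
By \eqref{eq:phi}, $\mu_\sE([x,a])=2\sqrt{-\phi(x)}$ on $(a-r,a)$. So $\mu_\sE$ has the continuous density $\omega_\sE=\phi'/\sqrt{-\phi}$ there. Since $\phi(a)=0$ and $\phi'(a)>0$, the limit $q$ exists and equals $\sqrt{\phi'(a)}\in(0,\infty)$.

Fix $R>0$. The derivatives $\phi_n''$ are uniformly bounded near $a$, and $\phi_n'(a)\to q^2$. Hence, uniformly for $|z|\le R$,
\begin{equation}\label{eq:taylor}
\zeta_n(z):=n^2\phi_n\Big(a+\frac z{(nq)^2}\Big)=\frac{\phi_n'(a)}{q^2}\,z+O(n^{-2})\longrightarrow z.
\end{equation}
By Lemma~\ref{lem:growth} and Cauchy's estimate, all the functions $C_\tau$ have a common Lipschitz constant $L$ on the disk $|z|\le R+1$. For large $n$ and $|z|\le R$, the identity \eqref{eq:exact} now gives
\[
\Big|T_n\Big(a+\frac z{(nq)^2}\Big)-C_{\tau_n}(z)\Big|
=\big|C_{\tau_n}(\zeta_n(z))-C_{\tau_n}(z)\big|\le L\,|\zeta_n(z)-z|.
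\]
The right-hand side tends to $0$ uniformly, which is \eqref{eq:main}.
\end{prf}

\begin{remark}
The same proof gives a rate after a small change of scale. If $q$ is replaced by $q_n=\sqrt{\phi_n'(a)}$, which tends to $q$, then the linear term in \eqref{eq:taylor} is exactly $z$. Consequently
\[
T_n\Big(a+\frac z{(nq_n)^2}\Big)=C_{\tau_n}(z)+O(n^{-2})
\]
locally uniformly in $\bbC$, with no further assumption on $\sE$.
\end{remark}

\end{document}
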